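\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\csupp}{\mathrm{csupp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Z}[1]{\langle #1 \rangle}
\newcommand{\tz}{\widetilde{\zeta}}

\begin{document}

\title[Fully-faithfulness of the product functor]{A short proof of the fully-faithfulness of the product functor on inner forms of the general linear group}
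\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible representation of an inner form of a general linear group over a non-Archimedean local field. K.Y. Chan proved that the functor $\tau\mapsto\pi\times\tau$ is fully-faithful on a Serre subcategory attached to $\pi$. We give a short proof, which uses only the Zelevinsky classification and the basic properties of Jacquet functors.

The main new step concerns self-extensions. We regard them as representations over the dual numbers, and combine a Leibniz rule for Jacquet functors with a trace argument. This shows that a non-split self-extension of an irreducible representation remains non-split after taking the product with any non-zero representation of finite length.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of any characteristic, and let $D$ be a central division algebra of finite dimension over $F$. Put $G_n=\mathrm{GL}_n(D)$. We write $\Alg_f(G_n)$ for the category of smooth complex representations of $G_n$ of finite length, and $\times$ for normalized parabolic induction. This article is about the effect of the \emph{product functor} $\tau\mapsto\pi\times\tau$ on morphisms and extensions.

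Let $\Z{\fm}$ be the irreducible representation attached to a multisegment $\fm$ by the Zelevinsky classification (see Section \ref{ss zel}). For an irreducible representation $\pi$ of $G_k$, let $\mathcal M_\pi$ be the set of multisegments $\fn$ such that $\Z{\Delta}\times\pi$ is irreducible for every segment $\Delta$ of $\fn$. Let $\Alg_\pi(G_n)$ be the full subcategory of $\Alg_f(G_n)$ whose objects have all their composition factors in $\{\Z{\fn}:\fn\in\mathcal M_\pi\}$. Our aim is a short proof of the main theorem of \cite{Ch24}.

\begin{theorem}[= Theorem \ref{thm main}; {\cite[Theorem 1.2]{Ch24}}] \label{thm intro main}
For every irreducible representation $\pi$ of $G_k$, the functor
\[ \Alg_\pi(G_n)\rightarrow\Alg_f(G_{k+n}),\qquad \tau\mapsto\pi\times\tau \]
is fully-faithful.
\end{theorem}

A first version, for a Speh representation $\pi$ and a smaller category, was proved in \cite[Theorem 9.1]{Ch22} as a step towards the non-tempered Gan--Gross--Prasad conjecture. Chan and Qadri \cite{CQ26} have recently built on that version to obtain embeddings of Ext-groups in all degrees, again for Speh representations.

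As in \cite{Ch22, Ch24}, the five lemma reduces Theorem \ref{thm intro main} to two assertions: the functor sends distinct simple objects to distinct simple objects, and it keeps extensions of simple objects non-split. The longest part of the proof in \cite{Ch24} concerns self-extensions. There a self-extension is enlarged to one of a standard module and transferred to a Levi subgroup by an equivalence of categories. An analysis of the geometric lemma then reduces the problem to the case where $\pi$ is a segment representation, and that case is quoted from \cite{Ch22}. We replace all of these steps by a direct proof of a more general statement.

\begin{theorem}[= Theorem \ref{thm self}] \label{thm intro self}
Let $\sigma$ be an irreducible representation of $G_n$, and let $\pi$ be any non-zero object of $\Alg_f(G_k)$. Then the natural map
\[ \Ext^1_{G_n}(\sigma,\sigma)\rightarrow\Ext^1_{G_{k+n}}(\pi\times\sigma,\pi\times\sigma) \]
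is injective.
\end{theorem}

When $\pi\times\sigma$ is irreducible, this is \cite[Theorem 1.3]{Ch24}. Our proof does not use multisegments. We view a self-extension $\lambda$ of $\sigma$ as a representation over $\mathbb C[\epsilon]$, where $\epsilon^2=0$, and work in the Grothendieck group of such representations. A Leibniz rule shows that the factor $\pi$ can be cancelled in this group, after tensoring with $\mathbb Q$. So if $\pi\times\lambda$ splits, then $\lambda$ has the same class as the split extension. It therefore has the same trace, and this forces it to split.

For extensions of non-isomorphic representations, we keep the idea of \cite[Section 5]{Ch24} of comparing the extension with a standard module. The argument there relies on the vanishing of Ext-groups between standard modules and on a result of Lapid--M\'inguez \cite[Proposition 6.1]{LM16}. We deduce what is needed of both from a single count of cuspidal representations (Lemma \ref{lem count}). Thus no result of \cite{Ch22, Ch24} is used, nor any irreducibility criterion from \cite{LM16}. The representation-theoretic input is the classical material listed in Section \ref{s notations}.

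Several of the tools have a history. Lemma \ref{lem count} is a lexicographic argument of a familiar type; compare \cite[Lemma 6.1]{Ch24} and the use of Lyndon words in \cite{Le04, KR11}. Lemma \ref{lem trace} is a form of Carayol's theorem \cite[Th\'eor\`eme 1]{Ca94} that a deformation of an absolutely irreducible representation is determined by its trace. The functor $\partial$ of Section \ref{ss derivation} is a version of the restriction functors of \cite{GV01, Ja07, Mi09}, and our use of it imitates the multiplicativity of highest derivatives \cite{BZ77, Ze80}. What appears to be new is the use of these last two tools together, to cancel $\pi$ from a self-extension.

\section{Notations} \label{s notations}

\subsection{Basic notations}

All representations of the groups $G_n$ and of their products are smooth, complex and of finite length, hence admissible. The group $G_0$ is trivial. We write $\deg(V)=n$ if $V$ is a representation of $G_n$, and $V^\vee$ for the smooth dual. The group $\Ext^1$ is the group of Yoneda extensions.

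The product $\times$ is associative and exact in each variable, and $(V\times V')^\vee\cong V^\vee\times V'^\vee$. It is commutative in the Grothendieck group (see \cite[Theorem 1.9]{Ze80}, and \cite{LM16} for general $D$). In particular, $V\times V'\cong V'\times V$ whenever $V\times V'$ is irreducible.

Cuspidal representations are understood to be irreducible and of positive degree. An irreducible representation $\alpha$ embeds in a product of cuspidal representations, and the multiset $\csupp(\alpha)$ of the factors depends only on $\alpha$. We say that a representation has \emph{support} $S$ if $\csupp(\alpha)=S$ for all of its composition factors $\alpha$. Supports add under products.

\subsection{Jacquet functors and the geometric lemma} \label{ss jacquet}

For $V\in\Alg_f(G_n)$ and $0\leq d\leq n$, let $r_d(V)$ be the normalized Jacquet module for the block upper triangular parabolic subgroup with Levi factor $G_d\times G_{n-d}$. Set $r_d(V)=0$ for $d>n$. The action of the Bernstein center \cite{BD84} gives a functorial decomposition
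\[ r_d(V)=\bigoplus_S r_S(V). \]
Here $S$ runs over the multisets of cuspidal representations of total degree $d$, and every composition factor $\alpha\boxtimes\beta$ of $r_S(V)$ has $\csupp(\alpha)=S$. Each functor $r_S$ is exact.

Suppose that $A\in\Alg_f(G_d)$ has support $S$, and let $B\in\Alg_f(G_{n-d})$. Frobenius reciprocity and the second adjointness \cite{Be92} give isomorphisms, natural in $V$:
\begin{align}
\Hom_{G_n}(V,A\times B)&\cong\Hom_{G_d\times G_{n-d}}(r_S(V),A\boxtimes B), \label{eq frob}\\
\Hom_{G_n}(B\times A,V)&\cong\Hom_{G_d\times G_{n-d}}(A\boxtimes B,r_S(V)). \label{eq second}
\end{align}

Let $\pi\in\Alg_f(G_k)$. The geometric lemma \cite{BZ77} states that $r_d(\pi\times V)$ has a filtration, natural in $\pi$ and $V$, with one layer for each pair $(i,j)$ such that $i+j=d$, $0\leq i\leq k$ and $0\leq j\leq n$. This layer is obtained from $r_i(\pi)\boxtimes r_j(V)$ by exchanging the two middle factors, and then inducing parabolically from $(G_i\times G_j)\times(G_{k-i}\times G_{n-j})$ to $G_d\times G_{k+n-d}$.

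\subsection{Zelevinsky classification} \label{ss zel}

The following facts are due to Zelevinsky \cite{Ze80} for $D=F$. For general $D$, see \cite{Ta90, MS13} and the account of the classification in \cite{LM16} and its appendix.

For a cuspidal $\rho$, let $\nu_\rho$ be the character $|\mathrm{Nrd}|_F^{s}$, $s>0$, for which $\rho\times\nu_\rho\rho$ is reducible. A \emph{segment} is a set $\Delta=[a,b]_\rho=\{\nu_\rho^a\rho,\ldots,\nu_\rho^b\rho\}$ with integers $a\leq b$. Put $a(\Delta)=\nu_\rho^a\rho$, $b(\Delta)=\nu_\rho^b\rho$ and $\Delta^\vee=[-b,-a]_{\rho^\vee}$. The \emph{initial parts} of $\Delta$ are the sets $[a,c]_\rho$ with $a-1\leq c\leq b$, where $[a,a-1]_\rho=\emptyset$.

Let $\Z{\Delta}$ be the unique simple submodule of $\nu_\rho^a\rho\times\cdots\times\nu_\rho^b\rho$. Its non-zero Jacquet modules $r_d\Z{\Delta}$ are the representations $\Z{[a,c]_\rho}\boxtimes\Z{[c+1,b]_\rho}$. By the geometric lemma, it follows that
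\begin{equation} \label{eq initial}
r_S(\Z{\Delta_1}\times\cdots\times\Z{\Delta_t})\neq0\quad\Longrightarrow\quad S=I_1+\cdots+I_t
\end{equation}
for some initial parts $I_i$ of $\Delta_i$. Here $+$ is the sum of multisets.

The segment $[a,b]_\rho$ \emph{precedes} $[a',b']_\rho$ if $a<a'\leq b+1\leq b'$. A \emph{multisegment} is a finite multiset of segments. List the segments of a multisegment $\fm$ as $\Delta_1,\ldots,\Delta_t$, so that $\Delta_i$ does not precede $\Delta_j$ for $i<j$, and put
\[ \zeta(\fm)=\Z{\Delta_1}\times\cdots\times\Z{\Delta_t},\qquad \tz(\fm)=\Z{\Delta_t}\times\cdots\times\Z{\Delta_1}. \]
Up to isomorphism these do not depend on the list. We put $\deg(\fm)=\deg\zeta(\fm)$ and $\fm^\vee=\{\Delta_1^\vee,\ldots,\Delta_t^\vee\}$. The classification states the following.
\begin{enumerate}
\item[(Z1)] The socle $\Z{\fm}$ of $\zeta(\fm)$ is irreducible and has multiplicity one in $\zeta(\fm)$. It is also the cosocle of $\tz(\fm)$.
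\item[(Z2)] The map $\fm\mapsto\Z{\fm}$ is a bijection from multisegments to isomorphism classes of irreducible representations.
\item[(Z3)] $\Z{\fm}^\vee\cong\Z{\fm^\vee}$ and $\tz(\fm)^\vee\cong\zeta(\fm^\vee)$.
\end{enumerate}

\section{Extensions under the product functor: non-isomorphic factors} \label{s noniso}

\subsection{A counting lemma}

Fix a total order on the cuspidal representations such that $\rho<\nu_\rho\rho$ for all $\rho$. For segments, write $\Delta'<\Delta$ if either $a(\Delta')<a(\Delta)$, or $a(\Delta')=a(\Delta)$ and $\Delta'\subsetneq\Delta$. This is a total order. From now on the segments of a multisegment are listed in non-increasing order. Such a list is allowed in the definition of $\zeta$ and $\tz$.

Let $\fp=(\Delta'_1\geq\Delta'_2\geq\cdots)$ and $\fq=(\Delta_1\geq\Delta_2\geq\cdots)$ be distinct multisegments of the same degree. Neither list is a truncation of the other, so there is a first index $j$ with $\Delta'_j\neq\Delta_j$. We write $\fp<\fq$ if $\Delta'_j<\Delta_j$, and in that case we put
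\[ S(\fp,\fq)=\Delta_1+\cdots+\Delta_j, \]
regarded as a multiset of cuspidal representations.

\begin{lemma} \label{lem count}
Let $\fp<\fq$ and $S=S(\fp,\fq)$. Then $r_S(\zeta(\fp))=0$. In particular, $r_S(\Z{\fp})=0$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{eq initial}, $S=\sum_iI_i$ with $I_i$ an initial part of $\Delta'_i$. Every element of $S$ is $\geq a(\Delta_j)$. Suppose that $i\geq j$ and $I_i\neq\emptyset$. Then $a(\Delta'_i)\in S$, so $a(\Delta'_i)\geq a(\Delta_j)$. Since $\Delta'_i<\Delta_j$, the segment $\Delta'_i$ is a proper initial part of $\Delta_j$, and so it does not contain $b(\Delta_j)$.

Hence all copies of $b(\Delta_j)$ in $S$ come from $I_1+\cdots+I_{j-1}$, which is contained in $\Delta_1+\cdots+\Delta_{j-1}$. But $S$ has one more copy of $b(\Delta_j)$ than the latter multiset, a contradiction.
\end{proof}

\subsection{Products with standard modules}

The next statement is essentially \cite[Proposition 6.1]{LM16}. We derive it from Lemma \ref{lem count}.

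\begin{proposition} \label{prop socle}
Let $\pi=\Z{\fm}$ and $\fn\in\mathcal M_\pi$. Then the socle of $\pi\times\zeta(\fn)$, the cosocle of $\pi\times\tz(\fn)$, and $\pi\times\Z{\fn}$ are all isomorphic to $\Z{\fm+\fn}$.
\end{proposition}

\begin{proof}
The representation $\pi\times\zeta(\fn)$ embeds in $\zeta(\fm)\times\zeta(\fn)$, which has the same composition factors as $\zeta(\fm+\fn)$, with multiplicities. In particular, $\Z{\fm+\fn}$ occurs at most once in $\pi\times\zeta(\fn)$. For the first assertion, it thus suffices to show that any simple submodule $\Z{\fl}$ of $\pi\times\zeta(\fn)$ has $\fl=\fm+\fn$.

Suppose that $\fm+\fn<\fl$, and let $S=S(\fm+\fn,\fl)$. Then $\zeta(\fl)=A\times B$ with $A$ of support $S$, so $r_S(\Z{\fl})\neq0$ by \eqref{eq frob}. As $\Z{\fl}$ is a composition factor of $\zeta(\fm+\fn)$, this contradicts Lemma \ref{lem count}.

Suppose that $\fl<\fm+\fn$, and let $S=S(\fl,\fm+\fn)$. The list of $\fm+\fn$ is obtained by merging the lists of $\fm$ and $\fn$. We can therefore cut these two lists into first parts $\fm',\fn'$ and last parts $\fm'',\fn''$, in such a way that $\zeta(\fn')\times\zeta(\fm')$ has support $S$. For each $\Delta\in\fn$ we have $\pi\times\Z{\Delta}\cong\Z{\Delta}\times\pi$, since this product is irreducible. Hence
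\[ \Z{\fl}\hookrightarrow\pi\times\zeta(\fn)\cong\zeta(\fn')\times\pi\times\zeta(\fn'')\hookrightarrow\bigl(\zeta(\fn')\times\zeta(\fm')\bigr)\times\bigl(\zeta(\fm'')\times\zeta(\fn'')\bigr). \]
By \eqref{eq frob}, $r_S(\Z{\fl})\neq0$, which again contradicts Lemma \ref{lem count}. This proves the first assertion.

Taking duals shows that $\fn^\vee\in\mathcal M_{\pi^\vee}$. By (Z3), the second assertion is dual to the first one for $\pi^\vee$ and $\fn^\vee$.

Finally, $\pi\times\Z{\fn}$ is a non-zero submodule of $\pi\times\zeta(\fn)$ and a quotient of $\pi\times\tz(\fn)$. So its socle and its cosocle are both $\Z{\fm+\fn}$. This factor occurs only once, and hence $\pi\times\Z{\fn}$ is irreducible.
\end{proof}

\subsection{Indecomposability}

\begin{proposition} \label{prop noniso}
Let $\pi$ be irreducible. Let $\lambda\in\Alg_\pi(G_n)$ be indecomposable of length two, with non-isomorphic composition factors. Then $\pi\times\lambda$ is indecomposable.
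\end{proposition}

\begin{proof}
Write the composition factors as $\Z{\fp}$ and $\Z{\fq}$ with $\fp<\fq$, and let $S=S(\fp,\fq)$. We have $\zeta(\fq)=A\times B$ and $\tz(\fq)=B'\times A'$, where $A$ and $A'$ have support $S$. By Lemma \ref{lem count}, $r_S(\Z{\fp})=0$.

Suppose that $\Z{\fq}$ is the socle of $\lambda$. Then $r_S(\Z{\fq})\rightarrow r_S(\lambda)$ is an isomorphism. By \eqref{eq frob}, the embedding $\Z{\fq}\hookrightarrow\zeta(\fq)$ extends to a map $\lambda\rightarrow\zeta(\fq)$. This map is injective, since it is injective on the socle. So $\pi\times\lambda$ embeds in $\pi\times\zeta(\fq)$, and it has a simple socle by Proposition \ref{prop socle}.

Otherwise $\Z{\fq}$ is the cosocle of $\lambda$, and $r_S(\lambda)\rightarrow r_S(\Z{\fq})$ is an isomorphism. By \eqref{eq second}, the surjection $\tz(\fq)\rightarrow\Z{\fq}$ lifts to a map $\tz(\fq)\rightarrow\lambda$, which is then surjective. So $\pi\times\lambda$ is a quotient of $\pi\times\tz(\fq)$, and it has a simple cosocle by Proposition \ref{prop socle}.
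\end{proof}

\section{Extensions under the product functor: isomorphic factors} \label{s iso}

This section is independent of Sections \ref{ss zel} and \ref{s noniso}.

\subsection{Deformations and their traces}

Let $\mathbb C[\epsilon]$ be the ring of dual numbers, so that $\epsilon^2=0$.

\begin{definition}
A \emph{deformation} of degree $n$ is an object $V$ of $\Alg_f(G_n)$ together with a $G_n$-endomorphism $\epsilon$ such that $\ker\epsilon=\mathrm{im}\,\epsilon$. Morphisms of deformations are required to commute with $\epsilon$. Let $\mathcal R_n$ be the $\mathbb Q$-vector space generated by the isomorphism classes $[V]$ of deformations of degree $n$, with a relation $[V]=[V']+[V'']$ for each exact sequence $0\rightarrow V'\rightarrow V\rightarrow V''\rightarrow0$ of deformations. Put $\mathcal R_n=0$ for $n<0$.
\end{definition}

An extension $0\rightarrow\sigma\rightarrow\lambda\rightarrow\sigma\rightarrow0$ in $\Alg_f(G_n)$ makes $\lambda$ a deformation, with $\epsilon$ the composite $\lambda\twoheadrightarrow\sigma\hookrightarrow\lambda$. If the extension splits, this deformation is isomorphic to $\sigma[\epsilon]:=\sigma\otimes_{\mathbb C}\mathbb C[\epsilon]$. For irreducible $\sigma$ there is a strong converse.

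\begin{lemma}[cf. {\cite[Th\'eor\`eme 1]{Ca94}}] \label{lem trace}
Let $\lambda$ be a self-extension of an irreducible representation $\sigma$ of $G_n$. If $[\lambda]=[\sigma[\epsilon]]$ in $\mathcal R_n$, then $\lambda$ splits.
\end{lemma}

\begin{proof}
Choose a compact open subgroup $K$ of $G_n$ with $\sigma^K\neq0$. Let $\mathcal H$ be the Hecke algebra of compactly supported $K$-bi-invariant functions on $G_n$. For a deformation $V$, the space $V^K$ is finite-dimensional and $\ker\epsilon=\mathrm{im}\,\epsilon$ on it, so it is a free $\mathbb C[\epsilon]$-module. For $h\in\mathcal H$, the $\mathbb C[\epsilon]$-valued trace of $h$ on $V^K$ is additive in exact sequences of deformations. Hence it depends only on $[V]\in\mathcal R_n$.

In a $\mathbb C[\epsilon]$-basis of $\lambda^K$, write the matrix of $h$ as $M_0(h)+\epsilon M_1(h)$, with complex matrices $M_0(h)$ and $M_1(h)$. Then $M_0$ is the representation of $\mathcal H$ on the simple module $\sigma^K$. By Burnside's theorem, its image is the full matrix algebra. Traces on $\sigma[\epsilon]^K$ lie in $\mathbb C$, so the hypothesis gives $\tr\,M_1(h)=0$ for all $h$. If $M_0(h)=0$, then
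\[ \tr\bigl(M_1(h)M_0(h')\bigr)=\tr\,M_1(hh')=0\qquad\text{for all }h'\in\mathcal H, \]
and so $M_1(h)=0$. Thus $\mathcal H$ acts on $\lambda^K$ through the matrix algebra $\mathcal H/\ker M_0$, and $\lambda^K$ is semisimple.

Let $W$ be an $\mathcal H$-stable complement of $(\epsilon\lambda)^K$ in $\lambda^K$. The subrepresentation $U$ of $\lambda$ generated by $W$ satisfies $U^K=W$. So $U$ is non-zero and does not contain the simple submodule $\epsilon\lambda$. Hence $\lambda=U\oplus\epsilon\lambda$.
\end{proof}

\subsection{A Leibniz rule and cancellation} \label{ss derivation}

An exact functor preserves the condition $\ker\epsilon=\mathrm{im}\,\epsilon$, and so takes deformations to deformations. In particular, each $\pi\in\Alg_f(G_k)$ defines a linear map
\[ \mathcal R_n\rightarrow\mathcal R_{k+n},\quad x\mapsto\pi\cdot x,\qquad\text{where }\pi\cdot[V]=[\pi\times V]. \]

Let $\rho$ be a cuspidal representation of $G_d$, and choose a compact open subgroup $J$ of $G_d$ with $\rho^J\neq0$. For $V\in\Alg_f(G_n)$, put
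\[ \partial V=\partial_\rho V:=r_{\{\rho\}}(V)^J. \]
This is a representation of $G_{n-d}$, understood to be zero if $n<d$. It has finite length, since each composition factor $\rho\boxtimes\beta$ of $r_d(V)$ contributes $\dim\rho^J$ copies of $\beta$. The functor $\partial$ is exact, so it also defines a linear map $\partial:\mathcal R_n\rightarrow\mathcal R_{n-d}$.

Apply the geometric lemma to $r_d(\pi\times V)$. In a layer with $i>0$ and $j>0$, the $G_d$-factors are induced from a proper parabolic subgroup, so their cuspidal supports are not $\{\rho\}$. The layers $(d,0)$ and $(0,d)$ contribute $\partial\pi\times V$ and $\pi\times\partial V$ to $\partial(\pi\times V)$. So $\partial(\pi\times V)$ has a two-step filtration with these layers. The filtration and the identifications of its layers are natural in $V$, and hence are compatible with $\epsilon$ when $V$ is a deformation. We obtain
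\begin{equation} \label{eq leibniz}
\partial(\pi\cdot x)=(\partial\pi)\cdot x+\pi\cdot(\partial x)\qquad(\pi\in\Alg_f(G_k),\ x\in\mathcal R_n).
\end{equation}

\begin{lemma} \label{lem cancel}
If $\pi\in\Alg_f(G_k)$ and $x\in\mathcal R_n$ are non-zero, then $\pi\cdot x\neq0$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n$ at once. If $k=0$, then $\pi$ is a non-zero finite-dimensional vector space and $\pi\cdot x=(\dim\pi)\,x\neq0$.

Let $k>0$. A simple submodule of $\pi$ embeds in a product of cuspidal representations. Let $\rho$ be the first factor of this product, and put $\partial=\partial_\rho$. By \eqref{eq frob}, $\partial\pi\neq0$. Since $\partial$ lowers degrees, there is a largest $a\geq1$ with $\partial^a\pi\neq0$, and a largest $b\geq0$ with $\partial^bx\neq0$. Iterating \eqref{eq leibniz} gives
\[ \partial^{a+b}(\pi\cdot x)=\sum_{i=0}^{a+b}\binom{a+b}{i}(\partial^i\pi)\cdot(\partial^{a+b-i}x)=\binom{a+b}{a}(\partial^a\pi)\cdot(\partial^bx). \]
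The right side is non-zero by induction, because $\deg(\partial^a\pi)<k$. Hence $\pi\cdot x\neq0$.
\end{proof}

\subsection{Preservation of self-extensions}

\begin{theorem} \label{thm self}
Let $\sigma$ be an irreducible representation of $G_n$, and let $\pi\in\Alg_f(G_k)$ be non-zero. If $0\rightarrow\sigma\rightarrow\lambda\rightarrow\sigma\rightarrow0$ does not split, then neither does
\[ 0\rightarrow\pi\times\sigma\rightarrow\pi\times\lambda\rightarrow\pi\times\sigma\rightarrow0. \]
\end{theorem}

\begin{proof}
Suppose that the second sequence splits. Then $\pi\times\lambda\cong(\pi\times\sigma)[\epsilon]\cong\pi\times(\sigma[\epsilon])$ as deformations, and so
\[ \pi\cdot\bigl([\lambda]-[\sigma[\epsilon]]\bigr)=0. \]
By Lemma \ref{lem cancel}, $[\lambda]=[\sigma[\epsilon]]$. By Lemma \ref{lem trace}, $\lambda$ splits.
\end{proof}

\section{Fully-faithfulness}

We conclude with the usual d\'evissage, as in \cite[Lemma A.1]{Ch22}.

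\begin{theorem} \label{thm main}
Let $\pi$ be an irreducible representation of $G_k$. For all $X,Y\in\Alg_\pi(G_n)$, the natural map
\[ \Hom_{G_n}(X,Y)\rightarrow\Hom_{G_{k+n}}(\pi\times X,\pi\times Y) \]
is bijective, and the natural map
\[ \Ext^1_{G_n}(X,Y)\rightarrow\Ext^1_{G_{k+n}}(\pi\times X,\pi\times Y) \]
is injective.
\end{theorem}

\begin{proof}
We prove both assertions together, by induction on the sum of the lengths of $X$ and $Y$. We may assume that $X$ and $Y$ are non-zero.

Suppose first that $X$ and $Y$ are simple. By Proposition \ref{prop socle} and (Z2), $\pi\times X$ and $\pi\times Y$ are simple, and they are isomorphic if and only if $X\cong Y$. The first assertion follows from Schur's lemma. The second is Proposition \ref{prop noniso} if $X\not\cong Y$, and Theorem \ref{thm self} if $X\cong Y$.

Suppose next that $X$ is not simple. Choose an exact sequence $0\rightarrow X'\rightarrow X\rightarrow X''\rightarrow0$ with $X'$ and $X''$ non-zero. Both lie in $\Alg_\pi(G_n)$. The product functor is exact, so it maps the exact sequence
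\begin{multline*}
0\rightarrow\Hom(X'',Y)\rightarrow\Hom(X,Y)\rightarrow\Hom(X',Y)\\
\rightarrow\Ext^1(X'',Y)\rightarrow\Ext^1(X,Y)\rightarrow\Ext^1(X',Y)
\end{multline*}
to the corresponding sequence for the products with $\pi$. By induction, this map is bijective on $\Hom(X'',Y)$ and $\Hom(X',Y)$, and injective on $\Ext^1(X'',Y)$ and $\Ext^1(X',Y)$. The five lemma gives bijectivity on $\Hom(X,Y)$, and the four lemma gives injectivity on $\Ext^1(X,Y)$.

If $Y$ is not simple, the same argument applies to the long exact sequence in the second variable.
\end{proof}

\begin{remark}
The proof also applies to the functor $\tau\mapsto\tau\times\pi$, and so recovers \cite[Corollary 10.4]{Ch24}. Indeed, for $\fn\in\mathcal M_\pi$ we have $\zeta(\fn)\times\pi\cong\pi\times\zeta(\fn)$ and $\tz(\fn)\times\pi\cong\pi\times\tz(\fn)$, and the Leibniz rule \eqref{eq leibniz} holds equally with $\pi$ on the right.
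\end{remark}

\end{document}
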